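\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\capc}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}

\title{Continuity of the one-arm exponent for three-dimensional\\
Brownian loop percolation at small intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the one-arm exponent $\xi(\alpha)$ of the Brownian loop soup in
$\R^3$. Gao proved that it is left-continuous in the subcritical phase and
left right-continuity open at every positive intensity. We prove that $\xi$
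is Lipschitz continuous on an interval $[0,\alpha_0]$ and that
\[
 \xi(\alpha)=1-\frac{2\,\E[\capc(b)]}{(2\pi)^{3/2}}\,\alpha+o(\alpha),
\]
where $b$ is the range of a standard Brownian bridge. Consequently, every
number slightly larger than two is the Hausdorff dimension of the clusters at
some intensity. We also show that a connection to a loop of size $R$
typically needs of order $\alpha\log R$ loops. The main step is the
convergence of a series over chains in which only consecutive loops
intersect. Each descent of such a chain to a smaller scale forces two pairs of
Brownian paths to avoid each other, and this cost exceeds the entropy of the
small loops. Continuity at larger subcritical intensities remains open.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

Any increase in the intensity of a Brownian loop soup adds infinitely many
loops to every open set. Connection probabilities therefore need not be
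continuous in the intensity. In the plane they do jump, at the critical
point~\cite{SW}. The question is whether the added microscopic loops can join
clusters that were separate before.

In three dimensions, a direct count does not exclude this. A loop of size
$\delta$ has about $\delta^{-3}$ possible positions, and two macroscopic loops
both visit a given position with probability about $\delta^2$. The product
diverges. However, the small loop is only needed when the two large loops are
disjoint, and this has a polynomial cost of exponent strictly larger than one.
We show that this gain can be collected simultaneously at all contacts of a
chain, whatever the number and the sizes of its loops.

\subsection{The Brownian loop soup}

Let $B_r$ be the closed Euclidean ball of radius $r$ about the origin of
$\R^3$, and let $S_r$ be its boundary. For sets, $|A|$ is Lebesgue measure and
$A-A'=\{x-x':x\in A,\ x'\in A'\}$. Brownian motion has generator
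$\frac12\Delta$. The capacity of a compact set $K$ is the mass of its
equilibrium measure $e_K$ for the Green function
$G(x,y)=(2\pi|x-y|)^{-1}$. Thus $\capc(B_r)=2\pi r$ and
$\capc(K)\le2\pi\diam K$.

The loop measure of Lawler and Werner~\cite{LW} is
\[
 \mu=\int_{\R^3}dx\int_0^\infty\frac{dt}{t}\,(2\pi t)^{-3/2}\,\Pp^{x,x;t},
\]
where $\Pp^{x,x;t}$ is the law of the Brownian bridge of duration $t$ from $x$
to $x$. A loop $\ell$ of duration $t$ has \emph{size} $s(\ell)=\sqrt t$, and
we put $h(\ell)=\log s(\ell)$. Paths are identified with their ranges when
they are used as sets. Let $b$ be the bridge of duration one from $0$ to $0$,
and write $x+sb$ for the loop $u\mapsto x+s\,b(u/s^2)$. Then
\begin{equation}\label{eq:mu}
 \int F\,d\mu=c_\mu\int_\R e^{-3h}\,dh\int_{\R^3}dx\;\E[F(x+e^hb)],
 \qquad c_\mu=2(2\pi)^{-3/2}.
\end{equation}
In particular, for compact $K$ and translation-invariant $F\ge0$,
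\begin{equation}\label{eq:hit}
 \int\one_{\{\ell\cap K\ne\varnothing\}}F(\ell)\,\mu(d\ell)
 =c_\mu\int_\R\E\bigl[\,|e^{-h}K-b|\;F(e^hb)\bigr]\,dh.
\end{equation}

The loop soup of intensity $\alpha$ is the Poisson process with intensity
measure $\alpha\mu$. Its law is $\Pp_\alpha$. A \emph{chain} is a finite
sequence of loops in which consecutive loops intersect. Two sets are connected
if some chain of soup loops meets both. A \emph{cluster} is the closure of the
union of a maximal family of loops joined by chains. Jego and
Lupu~\cite[Theorem~1.4]{JL} proved that, for every $\alpha>0$, there is an
exponent $\xi(\alpha)\in[0,1)$ with
\begin{equation}\label{eq:xi}
 \Pp_\alpha(S_1\leftrightarrow S_r)=r^{-\xi(\alpha)+o(1)},\qquad r\to\infty.
\end{equation}
Cai and Ding~\cite{CD} gave an independent proof at $\alpha=1/2$. We set
$\xi(0)=1$, which is the exponent of a single loop.

For $R\ge1$, let $N_R$ be the least number of loops in a chain whose first
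loop meets $S_1$ and whose last loop has size at least $R$. Put
\[
 \mathcal E_R=\{N_R<\infty\},\qquad q_\alpha(R)=\Pp_\alpha(\mathcal E_R),
 \qquad \Gamma=\E[\capc(b)]\in(0,\infty),\qquad \kappa=c_\mu\Gamma.
\]

\subsection{The theorem}

\begin{theorem}\label{thm:main}
There are constants $\alpha_0>0$ and $C<\infty$ such that
\begin{equation}\label{eq:lip}
 0\le\xi(\alpha)-\xi(\beta)\le C(\beta-\alpha),
 \qquad 0\le\alpha\le\beta\le\alpha_0.
\end{equation}
Moreover,
\begin{equation}\label{eq:slope}
 \xi(\alpha)=1-\kappa\alpha+o(\alpha),\qquad\alpha\downarrow0.
\end{equation}
For every fixed $\alpha\in(0,\alpha_0]$, one has
$q_\alpha(R)=R^{-\xi(\alpha)+o(1)}$ and
\begin{equation}\label{eq:distance}
 \lim_{R\to\infty}\Pp_\alpha\Bigl(\tfrac14\kappa\alpha\log R\le N_R\le
 C\alpha\log R\;\Big|\;\mathcal E_R\Bigr)=1.
\end{equation}
\end{theorem}

\begin{corollary}[Continuously varying dimension]\label{cor:dim}
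For $0<\alpha\le\alpha_0$, the almost sure Hausdorff dimension of the clusters
is a Lipschitz function of $\alpha$, and it equals $2+\kappa\alpha+o(\alpha)$
as $\alpha\downarrow0$. There is $\varepsilon>0$ such that each number in
$(2,2+\varepsilon]$ is this dimension for exactly one
$\alpha\in(0,\alpha_0]$.
\end{corollary}

The constant $\alpha_0$ is not explicit. The theorem settles the continuity
question on $[0,\alpha_0]$ only. We do not prove continuity on the rest of the
subcritical phase.

\subsection{Relation to earlier work and the role of small loops}

For the random-walk loop soup on $\mathbb Z^3$, Chang and
Sapozhnikov~\cite{CS} showed that chains cross long distances polynomially
more easily than single loops. Their argument tracks the capacity of the
cluster from scale to scale. Jego and Lupu~\cite{JL} established the phase
transition of the continuum model.

The closest work is that of Gao~\cite{Gao}. Throughout the regime in which the
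probability in \eqref{eq:xi} tends to zero, Gao proves that every cluster has
dimension $3-\xi(\alpha)$ \cite[Theorem~1.1]{Gao}, and that $\xi$ is strictly
decreasing and left-continuous \cite[Theorem~1.4]{Gao}. The latter theorem
also gives $c\alpha\le1-\xi(\alpha)\le C\alpha$ for small $\alpha$.
Right-continuity at positive intensities is stated as an open problem in
\cite[Remark~1.5]{Gao}, which notes that it would give a family of random
fractals in $\R^3$ with continuously varying dimension. These results allow a
countable set of jumps, which could be dense near zero. The bound
\eqref{eq:lip} excludes jumps on $[0,\alpha_0]$, and \eqref{eq:slope} replaces
the two constants by a single explicit one.

Gao, Li and Li~\cite{GLL} proved continuity at intensity zero for the
generalized intersection exponents of this soup. In the plane, Nacu and
Werner~\cite{NW} found the first-order dimension of the carpet of a thin soup
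at small intensity. Formula~\eqref{eq:slope} is a result of the same kind.

We use two techniques from Vogel's study of loop percolation on
$\mathbb Z^4$~\cite[Sections~6--7]{Vog}. One is to count the downward
variation of the logarithmic scales of a chain level by level. The other is to
expand over retained loops by the Mecke formula and the BK inequality. In that
setting there is a smallest scale, and the variation is limited by pruning the
chain. Here loops can be arbitrarily small, and we pay for the variation by
non-intersection probabilities.

\subsection{Structure of the argument}

Section~\ref{sec:inputs} states the external inputs and shows that $q_\alpha$
has exponent $\xi(\alpha)$. Section~\ref{sec:sausage} gives a law of large
numbers for Wiener sausages that is uniform in the shape of the cross-section.

The main estimate is in Section~\ref{sec:chains}. A shortest chain is
\emph{induced}: only its consecutive loops intersect. If we ignore this
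constraint, chains with given sizes have weight $e^{D}$, where $D$ is the
downward variation of the logarithms of the sizes. We show that the constraint
costs $e^{-(1+\gamma)D}$ for some $\gamma>0$. The sum over all chains then
converges.

Section~\ref{sec:slope} proves \eqref{eq:slope}. Section~\ref{sec:proof}
converts the main estimate into an exponential moment of $N_R$, and then into
\eqref{eq:lip} by thinning the soup.

\paragraph{Constants and notation.}
The letters $c,C$ denote positive finite constants that may change from line
to line. They do not depend on the intensity, on $R$, or on the number or
sizes of the loops in a chain. Subscripts such as $C_\eta$ show further
dependence. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\section{Brownian and loop-soup inputs}\label{sec:inputs}

\subsection{Bridges and non-intersection}

We view a bridge of duration $t$ as a function on the circle
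$\R/t\mathbb Z$. The law of its increments is invariant under rotations and
reflections of this circle. On an arc of length at most $(1-\delta)t$, the
increments have density at most $\delta^{-3/2}$ with respect to Brownian
increments. We also use the standard bounds
$\Pp(\diam b>r)\le Ce^{-cr^2}$ and $\Pp(\diam b\le r)\le Ce^{-c/r^2}$.

Start two packets of $k$ and $l$ independent Brownian motions in $\R^3$ at
independent uniform points of a fixed sphere about the origin, and stop them
on $S_r$. The packets are disjoint with probability $r^{-\chi(k,l)+o(1)}$,
where $\chi(k,l)$ is the intersection exponent; see \cite{BL} and
\cite[Chapter~9]{MP}. It is known that $\chi(2,1)=1$ \cite{Law89,BL}.
Lawler~\cite{Law98} proved that the extension of $\chi(2,\cdot)$ to positive
real arguments is strictly concave. It is also nondecreasing, and hence
strictly increasing. Therefore
\begin{equation}\label{eq:chi}
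 \chi(2,2)>1.
\end{equation}
Fix $\theta$ with $1<\theta<\min\{2,\chi(2,2)\}$.

\begin{lemma}\label{lem:avoid}
Let $d,T>0$. Each of the following events has probability at most
$C(d/\sqrt T)^\theta$.
\begin{enumerate}
\item Four independent Brownian motions start from prescribed points of a set
of diameter at most $d$, and
$(W^1[0,T]\cup W^2[0,T])\cap(W^3[0,T]\cup W^4[0,T])=\varnothing$.
\item We have $T\le1$, two independent Brownian motions start within distance
$d$ of $S_1$, and both avoid $S_1$ up to time $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), scale so that $d=1$ and the starting points lie in $B_1$. The hitting
distributions on $S_2$ have bounded density with respect to the uniform
measure. Each path reaches $S_r$, with $r=T^{1/2-\varepsilon}$, before time
$T$, except with probability $Ce^{-cT^{2\varepsilon}}$. Apply the definition
of $\chi(2,2)$ to the portions between $S_2$ and $S_r$, and take
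$\varepsilon$ small.

For (2), a path started at radius $1+u$ hits $S_1$ by time $T$ with
probability $(1+u)^{-1}\Pp(\sqrt T|\mathcal N|>u)$, where $\mathcal N$ is a
standard normal variable. It thus avoids $S_1$ with probability at most
$u+u/\sqrt T\le2d/\sqrt T$. For a path started inside the sphere, the same
bound follows by comparison with a tangent half-space. Square this bound and
use $\theta<2$.
\end{proof}

\subsection{Chains of short loops}

We use the following consequence of \cite[Theorems~1.7 and~1.8(i)]{Gao} and of
the positivity of the threshold \cite[Theorem~1.2]{JL}. There is
$\alpha_1\in(0,1)$ such that, for $\alpha\le\alpha_1$ and $r>1$,
\begin{equation}\label{eq:gao}
 \Pp_\alpha(S_1\leftrightarrow S_r\text{ by loops of diameter at most }1)
 \le Ce^{-cr}.
\end{equation}
The constants are uniform in $\alpha$ by monotonicity.

\begin{lemma}\label{lem:short}
Let $\alpha\le\alpha_1$ and $1\le r\le L$. The probability that some chain of
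loops of size at most one meets $B_L$ and has diameter at least $r$ is at most
$CL^3e^{-c\sqrt r}$.
\end{lemma}
\begin{proof}
We may assume $r\ge100$. Cover $B_L$ by $CL^3$ balls $x+B_1$. A chain of
diameter at least $r$ that meets $x+B_1$ must leave $x+B_{r/4}$. By
\eqref{eq:mu} and the Gaussian tail of $\diam b$, the loops of size at most
one and diameter greater than $\sqrt r$ that meet $x+B_{r/4}$ have measure at
most $Cr^3e^{-cr}$. If no such loop is present, then loops of diameter at most
$\sqrt r$ connect $x+S_{\sqrt r}$ to $x+S_{r/4}$. By scaling and
\eqref{eq:gao}, this has probability at most $Ce^{-c\sqrt r}$.
\end{proof}

\begin{lemma}\label{lem:exponent}
For $0<\alpha\le\alpha_1$, one has $q_\alpha(R)=R^{-\xi(\alpha)+o(1)}$.
\end{lemma}
\begin{proof}
Fix $\varepsilon\in(0,1)$ and put $r=R^{1-\varepsilon}$. On $\mathcal E_R$,
either $S_1\leftrightarrow S_r$, or $B_r$ contains a loop of size at least
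$R$. Loops of the latter kind have measure at most
\[
 Cr^3\int_{\log R}^\infty e^{-3h}\exp(-ce^{2h}/r^2)\,dh,
\]
which is smaller than every power of $R$. Next put $r=R^{1+\varepsilon}$. If
$S_1\leftrightarrow S_r$ and $\mathcal E_R$ fails, then a chain of loops of
size less than $R$ meets $B_1$ and has diameter at least $r-1$. By scaling and
Lemma~\ref{lem:short}, this probability is also smaller than every power of
$R$. Use \eqref{eq:xi} and let $\varepsilon\downarrow0$.
\end{proof}

\section{Capacity and thin Wiener sausages}\label{sec:sausage}

For a fixed set, the next lemma is a form of the classical asymptotics for
heat content and Wiener sausages~\cite{Spi}. We need uniformity in the set,
so we include the proof.

\begin{lemma}\label{lem:sausage}
For compact $K$, put $V_K=|K-b|$. Then
\begin{equation}\label{eq:crude}
 \|V_K\|_4\le C(1+\diam K)^2\capc(K).
\end{equation}
For every $\eta>0$ there is $\varepsilon>0$ such that
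\begin{equation}\label{eq:lln}
 \|V_K-\capc(K)\|_2\le\eta\capc(K)\qquad\text{whenever }\diam K\le\varepsilon.
\end{equation}
\end{lemma}
\begin{proof}
Translate $K$ into $B_\varepsilon$, where $\varepsilon\ge\diam K$. For a
Brownian motion $W$, let $T_K$ and $L_K$ be its hitting and last exit times of
$K$. Put
\[
 V(t)=|K-W[0,t]|,\qquad v(t)=\E[V(t)]=\int\Pp_x(T_K\le t)\,dx.
\]
Under $\Pp_x$, the time $L_K$ has density $\int p_u(x,y)\,e_K(dy)$ on
$(0,\infty)$, where $p_u$ is the heat kernel. Hence
$\int\Pp_x(0<L_K\le t)\,dx=t\capc(K)$. The Markov property and time reversal
give
\[
 v(t)-t\capc(K)=\int\Pp_x(T_K\le t<L_K)\,dx
 =\int\Pp_y(T_K\le t)\,\Pp_y(T_K<\infty)\,dy.
\]
Let $r\ge2\varepsilon$. The part $|y|\le r$ is at most
$\int_{B_r}\int G(y,z)\,e_K(dz)\,dy\le Cr^2\capc(K)$. The part $|y|>r$ is at
most $(\varepsilon/r)v(t)$. Thus
\begin{equation}\label{eq:mean}
 t\capc(K)\le v(t)\le(1-\varepsilon/r)^{-1}(t+Cr^2)\capc(K).
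\end{equation}
Also $\E[V(t)^k]\le k!\,v(t)^k$. To see this, order the hitting times of $k$
translates of $K$, apply the strong Markov property, and integrate the
translations starting with the last. Now split the bridge into two halves and
take $\varepsilon=\diam K$ and $r=2\varepsilon$. This proves \eqref{eq:crude}.

For \eqref{eq:lln} we may assume $\capc(K)>0$. All limits below are uniform in
$K$ as $\varepsilon\downarrow0$. With $r=\sqrt\varepsilon$, \eqref{eq:mean}
gives $v(t)/\capc(K)\to t$ for each $t$. Divide $[0,t]$ into $n$ equal
intervals, and let $\Sigma$ be the sum of the $n$ independent sausage volumes.
Then $\Sigma\ge V(t)$, and
\[
 \E[\Sigma-V(t)]=o(\capc(K)),\qquad
 \operatorname{Var}\Sigma\le2n\,v(t/n)^2=\bigl(2t^2/n+o(1)\bigr)\capc(K)^2.
\]
Since $n$ is arbitrary, $V(t)/\capc(K)\to t$ in $L^1$. By the density bound,
the same holds for the bridge on $[0,1-\delta]$. The remaining arc contributes
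mean volume at most $(C\delta+o(1))\capc(K)$ when $\delta\le1/2$. Hence
$V_K/\capc(K)\to1$ in $L^1$, and \eqref{eq:crude} upgrades this to $L^2$.
\end{proof}

By \eqref{eq:hit} and \eqref{eq:lln}, the loops of size in $[R,eR]$ that meet
$S_1$ have measure of order $1/R$ for large $R$. There is therefore an $R_0$
such that
\begin{equation}\label{eq:oneloop}
 q_\alpha(R)\ge c\alpha R^{-1},\qquad R\ge R_0,\quad0<\alpha\le1.
\end{equation}

\section{Summation over all induced chains}\label{sec:chains}

Put $\ell_0=S_1$ and $s_0=1$. For loops $\ell_1,\dots,\ell_n$, write
$s_i=s(\ell_i)$, $t_i=s_i^2$ and $h_i=\log s_i$, including $i=0$. Let $Z_n(R)$
be the $\mu^{\otimes n}$-measure of the tuples such that
\begin{enumerate}
\item $\ell_{i-1}\cap\ell_i\ne\varnothing$ for $1\le i\le n$;
\item $\ell_i\cap\ell_{i'}=\varnothing$ whenever $0\le i$ and $i+2\le i'\le n$;
\item $s_i<R\le s_n$ for $1\le i<n$.
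\end{enumerate}
A shortest chain realizing $\mathcal E_R$ has these properties, since
otherwise some of its loops could be deleted. The multivariate Mecke formula
\cite[Theorem~4.4]{LP} gives
\begin{equation}\label{eq:mecke}
 \Pp_\alpha(N_R=n)\le\alpha^nZ_n(R).
\end{equation}

\begin{proposition}[Generating function of induced chains]\label{prop:series}
There are constants $C_*<\infty$ and $t_*>0$ such that
\[
 \sum_{n\ge1}t^nZ_n(R)\le2C_*t\,R^{-1+4C_*t},\qquad0<t\le t_*,\quad R\ge1.
\]
\end{proposition}

\subsection{From chains to marked contacts}

Fix the sizes and put $m_i=\min\{s_{i-1},s_i\}$. Write $\ell_i=x_i+b_i$, where
$b_i$ is a bridge of duration $t_i$. On its time circle, which we call circle
$i$, choose two independent uniform marks $\sigma_i$ and $\tau_i$. The first
marks the contact with $\ell_{i-1}$ and the second the contact with
$\ell_{i+1}$. The mark $\tau_n$ is included only for uniformity of notation.
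Choose also a uniform point $\zeta\in S_1$, and write $\ell_0(\tau_0)=\zeta$.

For $0<m\le s_i$, let
\[
 \omega_i(u,m)=m^{-1}\sup_{0\le v\le m^2}|b_i(u)-b_i(u-v)|,
\]
and put $\omega_0=1$. These variables have Gaussian tails, uniformly in $u$,
$m$ and $s_i$. This follows from rotation invariance and the representation
$b_i(v)=W_v-(v/t_i)W_{t_i}$. Define
\[
 z_i=\frac{\ell_i(\sigma_i)-\ell_{i-1}(\tau_{i-1})}{m_i},\qquad
 \Omega_i=\omega_{i-1}(\tau_{i-1},m_i)+\omega_i(\sigma_i,m_i).
\]

Suppose that $\ell_{i-1}$ and $\ell_i$ intersect, and fix a pair of
intersection times. If $\tau_{i-1}$ and $\sigma_i$ fall in the arcs of length
$m_i^2$ that follow these times, then $|z_i|\le\Omega_i$. For $i=1$, replace
the first arc by the set of points of $S_1$ within distance $m_1$ of the
intersection point; it has normalized area $m_1^2/4$. In both cases,
\[
 \one_{\{\ell_{i-1}\cap\ell_i\ne\varnothing\}}
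 \le\frac{4t_{i-1}t_i}{m_i^4}\,
 \Pp_{\rm marks}\bigl(|z_i|\le\Omega_i\bigr).
\]
Different contacts use independent marks, so these bounds can be multiplied.

For fixed bridges and marks, the change of variables $(x_i)\mapsto(z_i)$ is
triangular, and $\prod_idx_i=\prod_im_i^3\,dz_i$. Let $\mathbf E$ be
expectation over independent bridges, marks and offsets $z_i$, the offsets
having density $e^{-|z|}/(8\pi)$. These data determine the positions of all
the loops. Let $A$ be the event in condition~(2), and put
\[
 \Phi=\prod_{i=1}^ne^{\Omega_i}\one_{\{|z_i|\le\Omega_i\}},\qquad
 D(h)=\sum_{i=1}^n(h_{i-1}-h_i)_+.
\]
The deterministic factors, including $s_i^{-3}$ from \eqref{eq:mu}, multiply
to
\[
 \prod_{i=1}^n\frac{t_{i-1}t_i}{s_i^3m_i}
 =\prod_{i=1}^n\frac{s_{i-1}}{s_i}\cdot\frac{s_{i-1}}{m_i}=e^{-h_n+D(h)}.
\]
We obtain
\begin{equation}\label{eq:marked}
 Z_n(R)\le C^n\int_{h_1,\dots,h_{n-1}<\log R\le h_n}
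 e^{-h_n+D(h)}\,\mathbf E[\one_A\Phi]\,dh.
\end{equation}

\subsection{The cost of a descent}

\begin{lemma}\label{lem:descent}
Put $\gamma=(\theta-1)/4$. If $h_n=\max_{0\le i\le n}h_i$, then
\[
 \mathbf E[\one_A\Phi]\le C^ne^{-(1+\gamma)D(h)}.
\]
\end{lemma}

\paragraph{Proof idea.}
Each time the sizes dip below a given level, the two larger loops at the ends
of the dip pass close to each other and must remain disjoint. We test this on
two time windows of each loop, one on either side of its mark. Different tests
use disjoint windows, so their probabilities multiply. The exception is a loop
whose two marks are close in time. There we give up some tests, and the small
probability that the marks are close pays for them.

\begin{proof}
Let $M\ge4$, to be fixed in Step~4, and put $\rho_j=M^j$ for $j\in\mathbb Z$.
Define $k_i$ by $\rho_{k_i}\le s_i<\rho_{k_i+1}$, so that $k_0=0$.

\emph{Step 1: gaps and windows.}
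A \emph{gap of level $j$} is a triple $e=(a,a',j)$ with $0\le a$,
$a+2\le a'\le n$, and
\[
 k_a,k_{a'}>j,\qquad k_i\le j\quad\text{for }a<i<a'.
\]
Since $k_n$ is maximal, each pair $(a,j)$ with $k_{a+1}\le j<k_a$ starts
exactly one gap. The number of gaps is therefore
\begin{equation}\label{eq:Dbar}
 \bar D=\sum_{i=1}^n(k_{i-1}-k_i)_+\ge\frac{D(h)}{\log M}-n.
\end{equation}
At a given level, an index is the left end of at most one gap and the right
end of at most one gap.

For $1\le i\le n$, let $\delta_i^2$ be the distance between $\sigma_i$ and
$\tau_i$ on circle $i$. It is uniform on $[0,t_i/2]$. Define $l_i\le k_i$ by
$\rho_{l_i}\le\delta_i<\rho_{l_i+1}$. The $l_i$ are independent, and
\begin{equation}\label{eq:close}
 \Pp(k_i-l_i=r)\le2M^{2-2r},\qquad r\ge0.
\end{equation}
Until the end of Step~4, fix the marks, the point $\zeta$ and the offsets.
Write $\mathbf E'$ for expectation over the bridges alone.

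\emph{Retain} the gap $(a,a',j)$ if
\[
 j\le k_a-2,\qquad j\le l_{a'}-2,\qquad\text{and, when }a\ge1,\quad|j-l_a|\ge2.
\]
The first condition removes at most one gap for each $a$, and the third at
most three. The second removes at most $k_{a'}-l_{a'}+1$ gaps for each $a'$.
Hence the number $g$ of retained gaps satisfies
\begin{equation}\label{eq:g}
 g\ge\bar D-5n-\sum_{i=1}^n(k_i-l_i).
\end{equation}

To a retained gap assign the two \emph{$\sigma$-windows}
$\{\sigma_{a'}\pm v:\rho_j^2\le v\le\rho_{j+1}^2\}$ on circle $a'$, one for
each sign. If $a\ge1$, assign also the two \emph{$\tau$-windows}
$\{\tau_a\pm v:\rho_j^2\le v\le\rho_{j+1}^2\}$ on circle $a$. All of these
have level $j$. Since $M\ge4$, the windows on circle $i$ have the following
properties.
\begin{itemize}
\item[(W1)] Each has level at most $k_i-2$ and lies within $t_i/16$ of its
mark.
\item[(W2)] Each $\sigma$-window has level at most $l_i-2$ and lies within
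$\delta_i^2/16$ of $\sigma_i$.
\item[(W3)] Each $\tau$-window either has level at most $l_i-2$ and lies
within $\delta_i^2/16$ of $\tau_i$, or has level at least $l_i+2$ and lies at
distance more than $16\delta_i^2$ from $\tau_i$.
\end{itemize}
In particular, all windows have disjoint interiors.

\emph{Step 2: multiplying the non-intersection probabilities.}
For a retained gap $e=(a,a',j)$, let $F_e$ be the event that the parts of
$\ell_{a'}$ traced on its two $\sigma$-windows are disjoint from the parts of
$\ell_a$ traced on its two $\tau$-windows. If $a=0$, require instead that they
avoid $S_1$. Then $A\subset\bigcap_eF_e$. Put
\[
 X_e=\rho_j^{-1}\diam\bigl\{\ell_a(\tau_a\pm\rho_j^2),\
 \ell_{a'}(\sigma_{a'}\pm\rho_j^2)\bigr\},
\]
with $\zeta$ in place of the first two points if $a=0$.

Let $J_i$ be the set of times within $t_i/16$ of the shorter arc between
$\sigma_i$ and $\tau_i$. It is an arc of length at most $5t_i/8$ that contains
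all windows on circle $i$. The events $F_e$ and the variables $X_e$ depend
only on the increments on these arcs. Let $\mathbf Q$ be the law under which
these increments are independent Brownian increments. Their true law has
density at most $(8/3)^{3n/2}\le5^n$ with respect to $\mathbf Q$.

Remove from the arcs $J_i$ all windows of level at least $j$, and let
$\mathcal F_j$ be generated by the increments on the remaining pieces. We
claim that, for a gap of level $j$, the relative positions of the points in
the definition of $X_e$ are $\mathcal F_j$-measurable. They are determined by
the offsets and by the increments on three kinds of arcs.
\begin{itemize}
\item The shorter arc between $\sigma_i$ and $\tau_i$, for $a<i<a'$. By (W1),
all windows on circle $i$ have level less than $j$.
\item The arc of radius $\rho_j^2$ about $\sigma_{a'}$. Since
$j\le l_{a'}-2$, it meets no $\tau$-window, by (W3). It overlaps only
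$\sigma$-windows of level less than $j$.
\item The arc of radius $\rho_j^2$ about $\tau_a$, if $a\ge1$. It overlaps
only $\tau$-windows of level less than $j$. If $j\le l_a-2$, it meets no
$\sigma$-window, by (W2). Otherwise $j\ge l_a+2$, and all $\sigma$-windows on
circle $a$ have level less than $j$.
\end{itemize}
This proves the claim.

Under $\mathbf Q$ and given $\mathcal F_j$, the paths traced on the windows of
level $j$, run away from their marks, are independent Brownian motions. Their
duration is $T=\rho_{j+1}^2-\rho_j^2\ge\rho_{j+1}^2/2$. If $a=0$, then
$j\le-2$ and so $T\le1$. Thus the events $F_e$ of level $j$ are conditionally
independent, and Lemma~\ref{lem:avoid} gives
\[
 \mathbf Q(F_e\mid\mathcal F_j)\le C_1(X_e/M)^\theta\le C_1M^{-\theta}e^{2X_e},
\]
where $C_1$ does not depend on $M$. These events are
$\mathcal F_{j+1}$-measurable. By conditioning from the highest level
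downwards, the variable
\[
 Y=\prod_e\frac{\one_{F_e}}{C_1M^{-\theta}e^{2X_e}}
\]
has $\mathbf Q$-expectation at most one. Hence $\mathbf E'[Y]\le5^n$.

Put $\nu=\theta/(1+2\gamma)>1$, and let $\nu'$ be its conjugate exponent. We
have
$\one_A\le Y^{1/\nu}(C_1M^{-\theta})^{g/\nu}\exp(2\sum_eX_e)$. H\"older's
inequality yields
\begin{equation}\label{eq:holder}
 \mathbf E'[\one_A\Phi]\le5^n\,C_1^{g/\nu}M^{-(1+2\gamma)g}\,
 \Bigl\|\Phi\exp\Bigl(2\sum_eX_e\Bigr)\Bigr\|_{\nu'},
\end{equation}
with the norm taken under $\mathbf E'$.

\emph{Step 3: the moment bound.}
To a window of level $j$ on circle $i$, with mark $u$ and a given sign,
associate the variable $\rho_j^{-1}|b_i(u\pm\rho_j^2)-b_i(u)|$. Let $U_i$ be
the sum of these variables over the $g_i$ windows on circle $i$. Note that
$\sum_ig_i\le4g$.

On $\{\Phi\ne0\}$, the triangle inequality bounds $X_e$ by the sum of the
variables associated with its windows, plus
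\[
 \rho_j^{-1}\Bigl(\sum_{a<i\le a'}m_i\Omega_i+\sum_{a<i<a'}\diam b_i\Bigr).
\]
The term $m_i\Omega_i$ occurs for at most one gap at each level, and only at
levels $j\ge\min\{k_{i-1},k_i\}$. Since
$m_i<M\rho_{\min\{k_{i-1},k_i\}}$, the total coefficient of $\Omega_i$ is at
most $M\sum_{r\ge0}M^{-r}\le2M$. The same bound holds for the coefficient of
$s_i^{-1}\diam b_i$. Therefore
\begin{equation}\label{eq:weight}
 \Phi\exp\Bigl(2\sum_eX_e\Bigr)\le
 \exp\Bigl(\sum_{i=1}^n\bigl[(4M+1)\Omega_i+4Ms_i^{-1}\diam b_i+2U_i\bigr]\Bigr).
\end{equation}

The variable $U_i$ is a sum of four series, one for each mark and sign.
Consider one of them, with levels $j_1<j_2<\cdots$. Let $G_r$ be
$\rho_{j_r}^{-1}$ times the increment of $b_i$ between time distances
$\rho_{j_{r-1}}^2$ and $\rho_{j_r}^2$ from the mark, where $\rho_{j_0}=0$. The
series is at most
\[
 \sum_r\sum_{r'\le r}\frac{\rho_{j_{r'}}}{\rho_{j_r}}|G_{r'}|\le2\sum_r|G_r|.
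\]
Under $\mathbf Q$, the $G_r$ are independent centred Gaussian vectors with
covariance at most the identity. H\"older's inequality and the density bound
give $\mathbf E'[e^{\lambda U_i}]\le5C_\lambda^{g_i}$ for every $\lambda>0$,
with $C_\lambda$ independent of $M$.

Now expand each $\Omega_i$ and group the terms of \eqref{eq:weight} by bridge.
Apart from $U_i$, each bridge contributes at most three variables, all with
uniform Gaussian tails. The bridges are independent. Applying the
Cauchy--Schwarz inequality for each bridge, we get
\begin{equation}\label{eq:moment}
 \Bigl\|\Phi\exp\Bigl(2\sum_eX_e\Bigr)\Bigr\|_{\nu'}\le C_M^n\,C_2^g,
\end{equation}
where $C_2$ does not depend on $M$.

\emph{Step 4: the choice of $M$.}
Fix $M\ge4$ so large that $C_1^{1/\nu}C_2\le M^\gamma$. By \eqref{eq:holder},
\eqref{eq:moment} and \eqref{eq:g},
\[
 \mathbf E'[\one_A\Phi]\le C^nM^{-(1+\gamma)g}
 \le C^nM^{-(1+\gamma)\bar D}\prod_{i=1}^nM^{(1+\gamma)(k_i-l_i)}.
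\]
This bound is uniform in $\zeta$ and in the offsets.

Finally, average over the marks. Since $1+\gamma<2$, \eqref{eq:close} shows
that each factor in the product has bounded expectation. The factors are
independent, and \eqref{eq:Dbar} completes the proof.
\end{proof}

\subsection{Summation over the sizes}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
By \eqref{eq:marked} and Lemma~\ref{lem:descent}, there is $C_*$ such that
\[
 Z_n(R)\le C_*^n\int_{h_1,\dots,h_{n-1}<\log R\le h_n}e^{-h_n-\gamma D(h)}\,dh.
\]
On this domain $D(h)$ does not depend on $h_n$, so the integral in $h_n$ gives
$R^{-1}$. Let $0<\lambda\le\gamma/2$. Insert the bound
$1\le R^\lambda e^{-\lambda h_{n-1}}$ and use the increments
$y_i=h_i-h_{i-1}$, $i<n$, as variables. Each contributes at most
\[
 \int_\R e^{-\lambda y-\gamma(-y)_+}\,dy=\frac1\lambda+\frac1{\gamma-\lambda}
 \le\frac2\lambda.
\]
Hence $Z_n(R)\le C_*^n(2/\lambda)^{n-1}R^{-1+\lambda}$. Put
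$t_*=\gamma/(8C_*)$, take $\lambda=4C_*t$, and sum the geometric series.
\end{proof}

\section{The exponent at first order}\label{sec:slope}

This section proves \eqref{eq:slope}. At small intensity, a typical long
connection uses loops of widely separated, increasing sizes. By
\eqref{eq:hit} and \eqref{eq:lln}, each further loop multiplies the expected
capacity by $\kappa\alpha$ per unit of logarithmic size. Throughout,
$\alpha\le\alpha_1$.

\subsection{An expansion over record loops}

Given a loop $\ell$, take an independent soup restricted to loops of size at
most $s(\ell)$. Let $\hat\ell$ be the closure of the union of $\ell$ and all
chains of this soup that meet $\ell$. Define $\hat S_1$ in the same way, with
size bound one. By scaling, the enlargement of $x+sb$ has the law of
$x+s\hat b$.

\begin{lemma}\label{lem:dress}
All moments of $\diam\hat b$ and $\diam\hat S_1$ are bounded uniformly in
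$\alpha\le\alpha_1$. Moreover, $\E[\capc(\hat b)]\to\Gamma$ as
$\alpha\downarrow0$.
\end{lemma}
\begin{proof}
For $r\ge1$, Lemma~\ref{lem:short} gives
$\Pp(b\subset B_r,\ \hat b\not\subset B_{2r})\le Cr^3e^{-c\sqrt r}$, and
likewise for $S_1$. This proves the first assertion.

Fix $\eta<1<L$ and $0<\delta<\eta$. By scaling, the probability that a chain
of loops of size at most $\delta$ meets $B_L$ and has diameter at least $\eta$
is at most $C(L/\delta)^3e^{-c\sqrt{\eta/\delta}}$. This is small for small
$\delta$, uniformly in $\alpha$. The loops of size in $(\delta,1]$ that meet
$B_{L+1}$ have finite measure, so they are absent with probability tending to
one as $\alpha\downarrow0$. When neither kind of object is present and
$b\subset B_L$, we have $\hat b\subset b+B_\eta$. Since
$\capc(b+B_\eta)\downarrow\capc(b)$ as $\eta\downarrow0$, it follows that
$\capc(\hat b)-\capc(b)\to0$ in probability. The moment bound gives uniform
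integrability.
\end{proof}

\begin{proposition}\label{prop:upper}
One has $\limsup_{\alpha\downarrow0}(1-\xi(\alpha))/\alpha\le\kappa$.
\end{proposition}
\begin{proof}
Let $R>1$. On $\mathcal E_R$, take a shortest chain. Retain those loops whose
size exceeds one and exceeds the sizes of all their predecessors. The last
loop is retained. Call the retained loops $\ell_1,\dots,\ell_n$, and put
$\ell_0=S_1$. The loops between $\ell_{k-1}$ and $\ell_k$ have size at most
$s_{k-1}$, and these families are disjoint for different $k$.

Apply the Mecke formula to the retained loops, and the Poisson BK inequality
\cite{vdB} to the $n$ increasing connection events. The latter applies first
to the loops of size at least $\delta$ rooted in $B_{1/\delta}$. It passes to
the limit $\delta\downarrow0$ because all chains are finite. We obtain
\[
 q_\alpha(R)\le\sum_{n\ge1}\alpha^n\int_{1<s_1<\dots<s_n,\ s_n\ge R}
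 \ \prod_{k=1}^n\Pp(\hat\ell_{k-1}\cap\ell_k\ne\varnothing)\;d\mu^{\otimes n}.
\]
Let $(b_k,\hat b_k)$, $k\ge1$, be independent copies of $(b,\hat b)$, and let
$\hat b_0$ be an independent copy of $\hat S_1$. Integrate the roots using
\eqref{eq:mu}, starting with the last, and put $y_k=h_k-h_{k-1}$. This gives
\begin{equation}\label{eq:records}
 q_\alpha(R)\le\sum_{n\ge1}(c_\mu\alpha)^n
 \int_{y\in(0,\infty)^n,\ \sum y_k\ge\log R}
 \E\prod_{k=1}^n\bigl|e^{-y_k}\hat b_{k-1}-b_k\bigr|\;dy.
\end{equation}

Fix $\eta\in(0,1)$ and define
$w(K)=\capc(K)+\eta(1+\diam K)^4$. By Lemma~\ref{lem:dress},
$\|w(\hat b)\|_2\le C$ and, for $\alpha$ small in terms of $\eta$,
$\E[w(\hat b)]\le\Gamma+C\eta$. We claim that there are a constant $C_3$
independent of $\eta$, and constants $y_0,C_\eta$ depending on $\eta$, such
that, for all compact $K$ and $y>0$,
\begin{equation}\label{eq:kernel}
 \E\bigl[|e^{-y}K-b|\,w(\hat b)\bigr]\le e^{-y}\varphi(y)\,w(K),\qquad
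 \varphi(y)=\Gamma+C_3\eta+C_\eta\one_{\{y\le y_0\}}.
\end{equation}
Take $\varepsilon$ from \eqref{eq:lln}. If $e^{-y}\diam K\le\varepsilon$, the
Cauchy--Schwarz inequality bounds the left side by
\[
 e^{-y}\capc(K)\bigl(\E[w(\hat b)]+\eta\|w(\hat b)\|_2\bigr)
 \le e^{-y}(\Gamma+C_3\eta)\,w(K).
\]
Otherwise $1<e^{-y}\diam K/\varepsilon$, and \eqref{eq:crude} bounds it by
\[
 Ce^{-y}(1+\diam K)^3\le e^{-y}\,\frac{Ce^{-y}}{\varepsilon\eta}\,w(K).
\]
The middle factor is at most $\Gamma$ for $y>y_0$ if $y_0$ is large, and it is
bounded for all $y>0$. This proves \eqref{eq:kernel}.

Insert $1\le w(\hat b_n)/\eta$ in \eqref{eq:records}, and apply
\eqref{eq:kernel} for $k=n,\dots,1$. For $0<\lambda<1$, we have
$e^{-\sum y_k}\le R^{-1+\lambda}e^{-\lambda\sum y_k}$ on the domain of
integration. Hence
\[
 q_\alpha(R)\le\frac{\E[w(\hat S_1)]}{\eta}\,R^{-1+\lambda}\sum_{n\ge1}
 \Bigl(c_\mu\alpha\Bigl[\frac{\Gamma+C_3\eta}\lambda+C_\eta y_0\Bigr]\Bigr)^n.
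\]
For $\lambda=c_\mu\alpha(\Gamma+(C_3+1)\eta)$, the series converges when
$\alpha$ is small. Lemma~\ref{lem:exponent} then gives
$1-\xi(\alpha)\le\lambda$. Let $\alpha\downarrow0$ and then $\eta\downarrow0$.
\end{proof}

\subsection{A greedy chain}

For the opposite bound we select one chain canonically. This avoids a
second-moment estimate.

\begin{proposition}\label{prop:lower}
One has $\liminf_{\alpha\downarrow0}(1-\xi(\alpha))/\alpha\ge\kappa$.
\end{proposition}
\begin{proof}
Fix $0<\eta<\Gamma/3$. Choose $L\ge2$ so that
$f(b)=\capc(b)\one_{\{\diam b\le L\}}$ has mean at least $\Gamma-\eta$. Call a
loop \emph{tame} if $\diam\ell\le Ls(\ell)$. The sphere $S_1$, with size one,
also counts as tame. By \eqref{eq:lln}, there is $y_0>0$ such that
\[
 \E\bigl[|e^{-y}K-b|\,f(b)\bigr]\ge(\Gamma-2\eta)\,e^{-y}\capc(K),
 \qquad\diam K\le L,\quad y\ge y_0.
\]
For tame $\ell$, let $\mathcal T(\ell)$ be the set of tame loops $\ell'$ that
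meet $\ell$ and have $h(\ell')\ge h(\ell)+y_0$. By \eqref{eq:hit} and
\eqref{eq:crude}, $\mu(\mathcal T(\ell))\le\Lambda$ for a constant $\Lambda$
depending only on $\eta$. For $\lambda>0$, \eqref{eq:hit} and the last display
give
\begin{equation}\label{eq:sub}
 \int_{\mathcal T(\ell)}e^{-\lambda h(\ell')}\capc(\ell')\,\mu(d\ell')
 \ge\frac{c_\mu(\Gamma-2\eta)e^{-\lambda y_0}}{\lambda}\;
 e^{-\lambda h(\ell)}\capc(\ell).
\end{equation}

Start with $\ell_0=S_1$. Let $\ell_k$ be the soup loop of smallest size in
$\mathcal T(\ell_{k-1})$, and stop when there is none. Suppose that a
prescribed tuple with $\ell_k\in\mathcal T(\ell_{k-1})$, $1\le k\le n$, is
added to the soup. It is selected whenever the soup has no loop in
$\bigcup_{k\le n}\mathcal T(\ell_{k-1})$, which has probability at least
$e^{-\alpha\Lambda n}$. The Mecke formula and \eqref{eq:sub} therefore give
\[
 \Sigma(\lambda):=\E_\alpha\sum_{k\ge1}e^{-\lambda h(\ell_k)}\capc(\ell_k)
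 \ge\capc(S_1)\sum_{n\ge1}
 \Bigl(\frac{c_\mu\alpha(\Gamma-2\eta)e^{-\alpha\Lambda-\lambda y_0}}{\lambda}\Bigr)^n.
\]
For $\lambda=c_\mu\alpha(\Gamma-3\eta)$ and small $\alpha$, this series
diverges.

On the other hand, each interval $[jy_0,(j+1)y_0)$ contains at most one of the
numbers $h(\ell_k)$. If it contains one, then $\mathcal E_{e^{jy_0}}$ occurs.
Since $\capc(\ell_k)\le2\pi Le^{h(\ell_k)}$,
\[
 \Sigma(\lambda)\le C_\eta\sum_{j\ge1}e^{(1-\lambda)jy_0}\,q_\alpha(e^{jy_0}).
\]
By Lemma~\ref{lem:exponent}, this is finite if $\lambda>1-\xi(\alpha)$. Hence
$1-\xi(\alpha)\ge c_\mu\alpha(\Gamma-3\eta)$ for all small $\alpha$. Let
$\eta\downarrow0$.
\end{proof}

\section{Lipschitz continuity and the loop distance}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} prove \eqref{eq:slope}.
Choose $0<\alpha_0\le\min\{\alpha_1,t_*/e\}$ so small that
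\begin{equation}\label{eq:alpha0}
 \xi(\alpha)>0\quad\text{and}\quad\xi(\alpha/2)-\xi(\alpha)\ge\kappa\alpha/4,
 \qquad0<\alpha\le\alpha_0.
\end{equation}
The assertion about $q_\alpha$ is Lemma~\ref{lem:exponent}.

Let $0<\beta\le\alpha_0$ and $R\ge R_0$. Combine \eqref{eq:mecke},
Proposition~\ref{prop:series} with $t=e\beta$, and \eqref{eq:oneloop}. This
gives
\begin{equation}\label{eq:expmoment}
 \E_\beta\bigl[e^{N_R}\mid\mathcal E_R\bigr]\le CR^{C_4\beta},
 \qquad C_4=4eC_*.
\end{equation}
By Jensen's inequality, $\E_\beta[N_R\mid\mathcal E_R]\le C+C_4\beta\log R$.

For $0<\alpha<\beta$, obtain the soup of intensity $\alpha$ by keeping each
loop of the soup of intensity $\beta$ with probability $\alpha/\beta$. A given
shortest chain survives with probability $(\alpha/\beta)^{N_R}$. Therefore
\begin{equation}\label{eq:thin}
 q_\alpha(R)\ge\E_\beta\bigl[(\alpha/\beta)^{N_R};\mathcal E_R\bigr]
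 \ge q_\beta(R)\,(\alpha/\beta)^{C+C_4\beta\log R},
\end{equation}
where the second step is again Jensen's inequality. Take logarithms, divide by
$\log R$, and use Lemma~\ref{lem:exponent}. We obtain
\[
 \xi(\alpha)-\xi(\beta)\le C_4\,\beta\log(\beta/\alpha).
\]
If $\beta\le2\alpha$, the right side is at most $2C_4(\beta-\alpha)$. For
general $0<\alpha<\beta$, subdivide $[\alpha,\beta]$ into finitely many
intervals of this kind. The case $\alpha=0$ follows by letting
$\alpha\downarrow0$ and using \eqref{eq:slope}. The lower bound in
\eqref{eq:lip} is monotonicity of the soup. This proves \eqref{eq:lip}.

It remains to prove \eqref{eq:distance}. By \eqref{eq:expmoment},
\[
 \Pp_\alpha\bigl(N_R>2C_4\alpha\log R\mid\mathcal E_R\bigr)\le CR^{-C_4\alpha}.
\]
For the lower tail, put $m=\frac14\kappa\alpha\log R$. The first inequality in
\eqref{eq:thin}, applied to the intensities $\alpha/2$ and $\alpha$, gives
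$q_{\alpha/2}(R)\ge2^{-m}\Pp_\alpha(N_R\le m)$. By \eqref{eq:alpha0},
\[
 \Pp_\alpha(N_R\le m\mid\mathcal E_R)\le2^m\,\frac{q_{\alpha/2}(R)}{q_\alpha(R)}
 \le R^{-(1-\log2)\kappa\alpha/4+o(1)}.
\]
Both bounds tend to zero as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
By \eqref{eq:alpha0}, the probability in \eqref{eq:xi} tends to zero for
$0<\alpha\le\alpha_0$. Gao's results \cite[Theorems~1.1 and~1.4]{Gao}
therefore apply: almost surely every cluster has dimension $3-\xi(\alpha)$,
and $\xi$ is strictly decreasing on this interval. The corollary follows from
\eqref{eq:lip}, \eqref{eq:slope} and the intermediate value theorem, with
$\varepsilon=1-\xi(\alpha_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vdB}
J.~van den Berg,
\emph{A note on disjoint-occurrence inequalities for marked Poisson point
processes}, Journal of Applied Probability \textbf{33} (1996), 420--426.

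\bibitem{BL}
K.~Burdzy and G.~F.~Lawler,
\emph{Non-intersection exponents for Brownian paths}, Part~I, Probability
Theory and Related Fields \textbf{84} (1990), 393--410; Part~II, Annals of
Probability \textbf{18} (1990), 981--1009.

\bibitem{CD}
Z.~Cai and J.~Ding,
\emph{On the gap between cluster dimensions of loop soups on $\R^3$ and the
metric graph of $\mathbb Z^3$}, preprint, arXiv:2510.20526, 2025.

\bibitem{CS}
Y.~Chang and A.~Sapozhnikov,
\emph{Phase transition in loop percolation}, Probability Theory and Related
Fields \textbf{164} (2016), 979--1025.

\bibitem{Gao}
Y.~Gao,
\emph{On loop-soup clusters in three dimensions and higher}, preprint,
arXiv:2610.38510, 2026.

\bibitem{GLL}
Y.~Gao, R.~Li and X.~Li,
\emph{Generalized intersection exponents and local cut points for
three-dimensional Brownian loop soup}, preprint, arXiv:2605.17494, 2026.

\bibitem{JL}
A.~Jego and T.~Lupu,
\emph{Three-dimensional Brownian loop soup clusters}, preprint,
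arXiv:2601.04840, 2026.

\bibitem{LP}
G.~Last and M.~Penrose,
\emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{Law89}
G.~F.~Lawler,
\emph{Intersections of random walks with random sets}, Israel Journal of
Mathematics \textbf{65} (1989), 113--132.

\bibitem{Law98}
G.~F.~Lawler,
\emph{Strict concavity of the intersection exponent for Brownian motion in two
and three dimensions}, Mathematical Physics Electronic Journal \textbf{4}
(1998), paper~5.

\bibitem{LW}
G.~F.~Lawler and W.~Werner,
\emph{The Brownian loop soup}, Probability Theory and Related Fields
\textbf{128} (2004), 565--588.

\bibitem{MP}
P.~M\"orters and Y.~Peres,
\emph{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{NW}
\c{S}.~Nacu and W.~Werner,
\emph{Random soups, carpets and fractal dimensions}, Journal of the London
Mathematical Society \textbf{83} (2011), 789--809.

\bibitem{SW}
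S.~Sheffield and W.~Werner,
\emph{Conformal loop ensembles: the Markovian characterization and the
loop-soup construction}, Annals of Mathematics \textbf{176} (2012),
1827--1917.

\bibitem{Spi}
F.~Spitzer,
\emph{Electrostatic capacity, heat flow, and Brownian motion}, Zeitschrift
f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete \textbf{3} (1964),
110--121.

\bibitem{Vog}
Q.~Vogel,
\emph{Logarithmic corrections for four-dimensional loop percolation},
preprint, arXiv:2611.06691, 2026.

\end{thebibliography}
\end{document}
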